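# Almost Full Revelation by Two Imperfectly Informed Experts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two senders with opposed biases observe a state in a bounded interval with a small error. They simultaneously send cheap-talk messages to a decision maker, and payoffs are quadratic. I show that if each bias is smaller than half the length of the interval, then every information structure with sufficiently small bounded errors admits an equilibrium in which the decision maker almost learns the state. Every pair of messages is on the equilibrium path. If one bias exceeds half the length of the interval, all equilibria are bounded away from full revelation. For opposed biases, this resolves the bounded case left open by Ambrus and Lu (2014). The same threshold governs replacement noise.

## 1 Introduction

Can a decision maker learn the truth from two biased experts who do not quite agree on what the truth is? When experts observe the state perfectly, she can compare their reports and punish any discrepancy. Once observations contain errors, honest experts sometimes disagree. A discrepancy then carries information, and the decision maker must use that information instead of carrying out her threat.

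The difficulty arises whenever advice rests on measurement. The majority and the minority of a legislative committee work from different forecasts, and opposing expert witnesses examine different samples. In such cases the parties' estimates are close but not identical, and the available decisions are bounded.

Ambrus and Lu (2014) show that full revelation can be approached as errors vanish. For *replacement noise*, where each sender is exactly right with high probability, their result covers state spaces that are bounded but large relative to the biases. For *continuous noise*, where each sender is always nearly right, it covers only unbounded state spaces. To my knowledge, the case of continuous noise on a bounded interval has remained open, even for small fixed biases.

I study this case in the quadratic model with opposed biases. The answer turns on whether each bias is below half the length of the interval. If so, the decision maker's loss can be made arbitrarily small under every sufficiently accurate information structure (Theorem 1). The errors may be asymmetric, correlated, and state dependent. The equilibria use one round of communication and finitely many messages, and they involve no off-path beliefs. If one bias is above the threshold, the loss is bounded away from zero in every equilibrium (Proposition 1). The same threshold applies to replacement noise (Theorem 2).

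The construction relies on mixed strategies. The senders never change their behavior at the same state, so they never need to agree on where a change occurs. To move from one action to the next, the upward-biased sender first triggers a lottery with a slightly higher mean. The downward-biased sender then accepts a further increase in exchange for removing the risk. The decision maker is willing to execute the lottery because she confuses each of its realizations with messages sent in other states.

Section 2 reviews earlier work and Section 3 sets out the model. Section 4 treats large biases, and Section 5 contains the main result. Section 6 gives an example and extensions, and Section 7 concludes. All proofs are in the Appendix.

## 2 Related Literature

The model adds a second sender to Crawford and Sobel (1982), as in Gilligan and Krehbiel (1989). With perfectly informed senders, Krishna and Morgan (2001) construct fully revealing equilibria, whose off-path beliefs are questioned by Krehbiel (2001). Battaglini (2002) shows that, on an interval with opposed biases, a fully revealing equilibrium in pure strategies exists if and only if the absolute biases sum to at most half the interval's length. He also shows that such equilibria can fail a test of robustness to noise. Ambrus and Takahashi (2008) and Meyer, Moreno de Barreda and Nafziger (2019) study restricted state spaces. The former observe that mixing by the senders makes lotteries available as punishments, and I use such a punishment throughout.

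The closest paper is Ambrus and Lu (2014), described above. An earlier version (Ambrus and Lu, 2013) handles continuous noise with two rounds of communication. I borrow their idea of letting the message pairs that deter deviations be sent on path in other states. Theorem 1 removes their unboundedness assumption, and Theorem 2 replaces their large-state-space condition with a sharp one. Both results are specific to quadratic payoffs.

Lu (2017) requires robustness to a broad class of beliefs about noise. He finds that play is generically *coordination-free* and only partially revealing. I also let one sender change his behavior at a time, but the outcomes between changes can be lotteries. There is no conflict with his result, since my robustness requirement is different: I consider common-prior information structures with bounded errors and let strategies adjust to the structure.

Two tools are standard. The senders generate jointly controlled lotteries (Aumann and Maschler, 1995), which Krishna and Morgan (2004) use to improve communication with one sender. Theorem 2 uses Shamir's (1979) secret sharing with random evaluation points, a device Tompa and Woll (1989) use to detect cheaters.

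## 3 The Model

**Players and timing.** The state $\theta\in[0,1]$ has a continuous, strictly positive density $f$. Sender $j\in\{1,2\}$ (he) privately observes a real signal $x_j$. The senders simultaneously send messages to a decision maker (she), who chooses an action $a\in[0,1]$.

**Payoffs.** The decision maker obtains $-(a-\theta)^2$, and sender $j$ obtains
$$u_j(a,\theta)=-(a-\theta-b_j)^2 .$$
Biases are opposed, $b_2<0<b_1$, and I write $\bar b=\max\{b_1,-b_2\}$. Payoffs extend to lotteries by expectation. A sender therefore cares only about a lottery's mean and second moment. His payoff difference between two lotteries is affine in $\theta$, and increasing if the first has the higher mean.

**Information.** An *information structure* is a joint distribution of $(\theta,x_1,x_2)$ under which $\theta$ has density $f$. It has *accuracy* $\sigma$ if $|x_j-\theta|\le\sigma$ almost surely for both senders. This includes continuous noise on small intervals, as well as perfect information.

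### 3.1 Solution Concept

An *equilibrium* is a Bayesian Nash equilibrium in which senders may randomize privately. Its *loss* is $\mathbb E(a-\theta)^2$. An equilibrium with finite message sets has *full support* if every pair of messages has positive probability. Bayes' rule then determines all beliefs. Such an equilibrium is perfect Bayesian and passes every refinement that only restricts off-path beliefs.

## 4 Large Biases

The first result bounds what any construction can achieve. It covers all message spaces and both kinds of noise.

**Proposition 1.** *Suppose $\bar b>1/2$. There is $\lambda>0$ such that, whenever $\Pr(|x_j-\theta|>\lambda)\le\lambda$ for $j=1,2$, every equilibrium has loss at least $\lambda$.*

When $b_1>1/2$, sender 1 in state $0$ prefers every positive action to the truthful one. His exaggerations must then be answered with action $0$. This answer gives sender 2 a profitable deviation in slightly higher states.

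For $\bar b<1/2$, one punishment works for both senders in all states. A fair lottery between $0$ and $1$ costs each sender at least $1/4$, whereas the truthful action costs him $b_j^2$. I keep half of this margin by setting
$$\gamma=\tfrac12\left(\tfrac14-\bar b^{\,2}\right).$$

## 5 Almost Fully Revealing Equilibria

**Theorem 1.** *Suppose $\bar b<1/2$. For every $\lambda>0$ there are finite message sets and $\sigma>0$ such that every information structure with accuracy $\sigma$ admits a full-support equilibrium with loss below $\lambda$.*

Suppose first that both senders change messages at the same state. Under noise, each is unsure whether the other has changed, and the cutoff must solve a coordination problem. Suppose instead that one sender changes alone, moving the outcome from one action to another. He is indifferent only when the midpoint of the two actions is $\theta+b_j$, so one of them is far from the state. Lotteries provide a way out, because variance can compensate a sender for a change in the mean.

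**Definition 1.** A *schedule* consists of actions $0<a_1<\dots<a_K<1$ and full-support lotteries $w_1,\dots,w_{K-1}$ over the labels $1,\dots,K$, where label $l$ stands for action $a_l$. The mean of $w_k$ lies in $(a_k,a_{k+1})$. Let $s_k$ be the state at which sender 1 is indifferent between $a_k$ and $w_k$. Let $s'_k$ be the state at which sender 2 is indifferent between $w_k$ and $a_{k+1}$. The schedule is *ordered* if $a_k<s_k<s'_k<a_{k+1}$ for all $k$.

Put $s'_0=0$ and $s_K=1$. An ordered schedule assigns $a_l$ to the *cell* $I_l=(s'_{l-1},s_l)$ and $w_k$ to the *bridge* $J_k=(s_k,s'_k)$. Define
$$\rho_l=\int_{s'_{l-1}}^{s_l}(\theta-a_l)f\,d\theta+\sum_k w_{kl}\int_{s_k}^{s'_k}(\theta-a_l)f\,d\theta. \tag{1}$$
The schedule is *balanced* if $\rho=0$, so that each action is the mean of the states inducing it.

Let $W_k$ be the polytope of lotteries with the same mean and second moment as $w_k$. An *adjustment* applies one increasing affine map to all actions and moves each $w_k$ within $W_k$. Adjustments leave the polytopes unchanged. Finally, let $L$ be the fair lottery between $a_1$ and $a_K$.

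**Lemma 1.** *Suppose $\bar b<1/2$. For every sufficiently small $h>0$ there is $c_0>0$ such that, for every $\varepsilon>0$, some ordered and balanced schedule has the following properties.*

1. *Cells are shorter than $2h$, and bridges have total probability below $\varepsilon$. The integral of $|\theta-a_l|f$ over the part of $I_l$ on either side of $a_l$ exceeds $c_0$.*
2. *On the closure of each cell or bridge, both senders prefer the assigned outcome to $L$ by more than $\gamma$.*
3. *The vertices of every $W_k$ are rational.*
4. *The derivative of $\rho$ with respect to adjustments maps onto $\mathbb R^K$.*

Property 3 lets the senders generate the lotteries with finitely many messages. Property 4 lets the schedule absorb the effect of noise.

A schedule is not yet an equilibrium, since the decision maker sees messages and not merely labels. If she recognized a pair as coming from a bridge, she would not take the distant action it may call for. Each such pair must therefore also be sent in the cell of its label. The next lemma does this without creating profitable deviations.

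A *profile* is a pair of mixtures over messages, identified with its product distribution. Two profiles are *adjacent* if they differ in at most one sender's mixture.

**Lemma 2.** *Take a schedule from Lemma 1. There are finite message sets and a label for every pair of messages with the following property. For every small adjustment of the schedule, there are profiles $\beta_k=(R_k,C_k)$, $1\le k<K$, and finite families $\mathcal G_l\ni g_l=(R_{l-1},C_l)$, $1\le l\le K$, such that:*

1. *The label generated by $\beta_k$ has distribution $w_k$. Profiles in $\mathcal G_l$ generate only label $l$, and $\mathcal G_l$ is connected under adjacency. Every message pair has positive probability under some profile.*
2. *Let label $l$ be answered with $a_l$. Take one of these profiles and a state in which both senders prefer its outcome to $L$ by more than $\gamma$. No sender has a profitable deviation, except possibly to exchange $a_k$ and $w_k$ (sender 1, against $C_k$) or $w_k$ and $a_{k+1}$ (sender 2, against $R_k$).*
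3. *The restriction of $\beta_k$ to pairs labeled $l$ equals $\sum_{g\in\mathcal G_l\setminus\{g_l\}}\kappa_{gk}\,g$. The coefficients are affine in $w_k$, sum to $w_{kl}$, and satisfy $\sum_g|\kappa_{gk}|\le 36/\gamma^2$.*

In equilibrium, the senders move through the profiles of $\mathcal G_l$ as their estimates move through cell $l$. Only one of them changes his mixture at each step, and he is indifferent about doing so. These steps can thus be placed so that every pair labeled $l$ has posterior mean exactly $a_l$. At the two ends of a bridge, the sender who changes already knows his opponent's mixture. He needs only his own posterior mean, which is why the form of the noise is irrelevant.

## 6 An Example and Extensions

### 6.1 Example: Uniform Prior and Symmetric Biases

Let $\theta$ be uniform and $b_1=-b_2=b$. Consider two adjacent cells of length $\Delta$ that meet at $t$. As the bridge between them shrinks, its lottery has mean $t$ and variance $b\Delta+\Delta^2/4$. In state $t$, sender 1 is indifferent between this lottery and $t-\Delta/2$. Sender 2 is indifferent between it and $t+\Delta/2$.

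The threshold $1/2$ reappears at the first bridge. Raising the mean by $p$ above the lowest action requires a variance of about $2b_1p$. Actions in $[0,1]$ can supply a variance of at most about $p$.

Take $b=0.3$. A single sender can transmit no information in one round. Two perfectly informed senders have no fully revealing equilibrium in pure strategies. Nevertheless, Theorem 1 gives almost full revelation under every sufficiently accurate information structure.

### 6.2 Discussion and Extensions

**Replacement noise.** Suppose now that $x_j=\theta$ with probability $1-\varepsilon_j$. Otherwise $x_j$ is drawn from an atomless distribution $G_j$ on $[0,1]$. Replacements and replacement draws are independent of each other and of the state.

**Theorem 2.** *Suppose $\bar b<1/2$. For every $\lambda>0$ there is $\bar\varepsilon>0$ such that, for all atomless $G_1,G_2$ and all $\varepsilon_1,\varepsilon_2\le\bar\varepsilon$, there is a full-support equilibrium with loss below $\lambda$.*

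Here each signal determines a line over a finite field, and each sender reports a random point on his line. A single report says nothing about the state's mean. Two reports identify a line, whose intercept determines the action. By Proposition 1, the threshold cannot be raised.

**Cases not covered.** I do not settle the boundary case $\bar b=1/2$, or noise that combines small errors with rare large ones. Theorem 1 also needs opposed biases. If both were positive, each sender's step would add variance and neither could remove it. The proof of Theorem 2 does not use the signs of the biases.

## 7 Concluding Remarks

With opposed biases and quadratic payoffs, small observational errors do not prevent almost full revelation on a bounded interval. It is attainable when both biases are below half the interval's length and unattainable when one is above. In the first case it requires neither a second round of talk nor any freedom in choosing off-path beliefs.

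The equilibria use a large language and finely calibrated mixing. Arguments against full revelation in this model must therefore appeal to something like complexity, or to stronger robustness requirements such as Lu's (2017).

## A Appendix

### A.1 Proof of Proposition 1

By symmetry, let $b_1>1/2$. If the claim fails, there are information structures and equilibria with $\Pr(|x_j-\theta|>\lambda_n)\le\lambda_n$ and loss below $\lambda_n$, where $\lambda_n\to0$. Put $\theta^\circ=\min\{-b_2,1/2\}$ and $h_n=\lambda_n^{1/3}$, and define
$$A_1=\{x_1\le h_n\},\qquad A_2=\{|x_2-\theta^\circ|\le h_n\}.$$
Each event has probability at least a constant times $h_n$, and $\lambda_n/h_n\to0$. Hence $a$ and $\theta$ both converge in probability to $0$ given $A_1$, and to $\theta^\circ$ given $A_2$. Sender $j$'s equilibrium payoff given $A_j$ tends to $-b_j^2$.

Let $\nu_1$ be the law of sender 1's message given $A_2$, and $\nu_2$ the law of sender 2's message given $A_1$. Let $\Lambda_n$ be the law of the action under $\nu_1\otimes\nu_2$. On $A_j$, sender $j$ can send an independent draw from $\nu_j$, which induces $\Lambda_n$. Any weak limit point $\Lambda$ therefore satisfies
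$$\int(a-b_1)^2d\Lambda\ge b_1^2,\qquad \int(a-\theta^\circ-b_2)^2d\Lambda\ge b_2^2 .$$
The first inequality says $\int a(2b_1-a)\,d\Lambda\le0$, so $\Lambda$ is concentrated at $0$. The second then fails, because $0<\theta^\circ<-2b_2$. ∎

From now on $\bar b<1/2$, so senders' payoffs lie in $[-9/4,0]$.

### A.2 Proof of Lemma 1

Read the integrals in (1) as oriented, so that $\rho$ is defined for unordered schedules too. The cutoffs are smooth in $(a,w)$, and hence $\rho$ is continuously differentiable.

Let $t_0=0$, $t_1=h$, $t_{K-1}=1-h$ and $t_K=1$. Space the remaining points evenly at distance $\Delta\le h$. Let $\alpha_l$ and $P_l$ be the conditional mean and the probability of $(t_{l-1},t_l)$. I first take $h$ small, and then $\Delta$ small.

**Step 1.** *There is a balanced schedule with $a=\alpha$ and $s_k=s'_k=t_k$ that satisfies property 2.*

Write $d_k=\alpha_{k+1}-\alpha_k$ and $e_k=(\alpha_k+\alpha_{k+1})/2-t_k$. Then $|e_k|\le h<\min_j|b_j|$. The two indifference conditions at $t_k$ determine the mean $m_k$ and the variance $V_k$ of $w_k$. With $p_k=m_k-\alpha_k$ and $q_k=\alpha_{k+1}-m_k$, they give
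$$p_k=\frac{d_k(e_k-b_2)}{b_1-b_2}>0,\qquad q_k=\frac{d_k(b_1-e_k)}{b_1-b_2}>0,$$
$$V_k=p_k(2t_k+2b_1-m_k-\alpha_k)=q_k(\alpha_{k+1}+m_k-2t_k-2b_2).$$
A full-support lottery has these moments if $(m_k,m_k^2+V_k)$ is interior to the polygon with vertices $(\alpha_l,\alpha_l^2)$. This amounts to
$$p_kq_k<V_k<(m_k-\alpha_1)(\alpha_K-m_k).$$

The left inequality is equivalent to $e_k<b_1$. For the right one, put $\delta=1/2-\bar b$ and distinguish three cases.

- If $m_k\le\delta$, then $p_k\le m_k-\alpha_1$ and $V_k/p_k\le2b_1+2h<1-h-\delta\le\alpha_K-m_k$.
- If $m_k\ge1-\delta$, the same argument applies with the second formula for $V_k$.
- Otherwise the right side is at least $(\delta-h)^2$, whereas $V_k\le4h$.

The schedule is balanced by the definition of $\alpha$. The assigned outcomes give each sender at least $-(\bar b+h)^2-4h$, and $L$ gives him at most $-(1-2h)^2/4$. The difference tends to $2\gamma$ as $h\to0$, which proves property 2.

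**Step 2.** *For affine functions $\varphi,\psi$, define*
$$B(\varphi,\psi)=\sum_l\psi(a_l)\,\frac{d}{d\nu}\rho_l\big(a+\nu\varphi(a),w\big)\Big|_{\nu=0}.$$
*At the schedule of Step 1, this bilinear form is nonsingular.*

Consider a cutoff $t$ of a sender with bias $b$. Let $D$ be the lottery above the cutoff minus the lottery below it. Then $\sum_lD_l=0$, and indifference reads $\sum_lD_l(a_l-t-b)^2=0$. This equation is preserved when one affine map is applied to the actions and to $t+b$. The cutoff therefore moves at rate $\varphi(t+b)$.

The derivative of $\rho_l$ with respect to this cutoff is $f(t)D_l(a_l-t)$. Since $(a-t)(a-t-2b)=(a-t-b)^2-b^2$, indifference gives
$$\sum_lD_l(a_l-t)\psi(a_l)=\psi(t+2b)\sum_lD_la_l .$$
Adding the direct effect of the actions on $\rho$,
$$B(\varphi,\psi)=\sum_kf(t_k)\Big[p_k\varphi(t_k+b_1)\psi(t_k+2b_1)+q_k\varphi(t_k+b_2)\psi(t_k+2b_2)\Big]-\sum_lP_l\varphi(\alpha_l)\psi(\alpha_l).$$

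We have $p_kb_1+q_kb_2=d_ke_k$ and $p_kb_1^2+q_kb_2^2=d_k\big(|b_1b_2|+(b_1+b_2)e_k\big)$. The bracket thus equals
$$d_k\big[\varphi(t_k)\psi(t_k)+2|b_1b_2|\varphi'\psi'+O(|e_k|)\big],$$
and it is exactly $d_k$ when $\varphi=\psi=1$.

Let $\Delta\to0$. The terms in $\varphi\psi$ are Riemann sums that cancel on $[h,1-h]$, and $e_k\to0$ uniformly for $1<k<K-1$. Writing $\iota$ for the identity function, the limiting form satisfies
$$B(1,1)=f(h)(h-\alpha_1)+f(1-h)(\alpha_K-1+h)-P_1-P_K=-\tfrac h2\big(f(0)+f(1)\big)+o(h),$$
$$B(1,\iota)=O(h),\qquad B(\iota,1)=O(h),\qquad B(\iota,\iota)=2|b_1b_2|+O(h).$$
Its determinant is $-|b_1b_2|\big(f(0)+f(1)\big)h+o(h)$. This is nonzero for small $h$, so $B$ is nonsingular once $\Delta$ is small enough.

**Step 3.** *Arbitrarily close to the schedule of Step 1, there is an ordered and balanced schedule with property 4.*

For $a$ near $\alpha$ and $\tau$ near $0$, prescribe $s_k=t_k-\tau$ and $s'_k=t_k+\tau$. The indifference conditions determine the two moments of $w_k$ smoothly. Choose lotteries $w_k(a,\tau)$ with these moments, smoothly extending those of Step 1.

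At $\tau=0$ we have $\rho_l=P_l(\alpha_l-a_l)$. The implicit function theorem yields balanced actions $a(\tau)$. For small $\tau>0$ the schedule is ordered, and $B$ remains nonsingular by continuity.

Let $v\in\mathbb R^K$ be orthogonal to the image of the derivative in property 4. Moving $w_k$ in a direction $\zeta$ orthogonal to $(1)_l$, $(a_l)_l$ and $(a_l^2)_l$ leaves all cutoffs fixed. It changes $\rho_l$ at rate $\Pr(J_k)\,\zeta_l(\bar\theta_k-a_l)$, where $\bar\theta_k=\mathbb E[\theta\mid J_k]$. Hence
$$v_l(\bar\theta_k-a_l)=Q_k(a_l)\quad\text{for all }l,$$
for some polynomial $Q_k$ of degree at most two.

The polynomials $Q_1(x)(\bar\theta_2-x)$ and $Q_2(x)(\bar\theta_1-x)$ have degree at most three and agree at $K\ge4$ points, so they coincide. As $\bar\theta_1\ne\bar\theta_2$, it follows that $Q_1(x)=(\bar\theta_1-x)\psi(x)$ with $\psi$ affine. Thus $v_l=\psi(a_l)$. Orthogonality to the affine adjustments now gives $B(\cdot,\psi)=0$, so $v=0$.

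**Step 4.** *Property 3 can be added.*

The adjustments of a schedule $(a,w)$ have the form $\big(\mu+(1+\nu)a,\;(w_k+\Pi_a\zeta_k)_k\big)$. Here $\Pi_a$ is the projection onto the orthogonal complement of $(1)_l,(a_l)_l,(a_l^2)_l$, and it is smooth in $a$.

By property 4 and the implicit function theorem, every schedule close to that of Step 3 has a small adjustment that is balanced and retains property 4. Apply this to a schedule with rational actions and lotteries. Its polytopes are defined by rational equations, and the adjustment does not change them.

The resulting schedule is ordered and arbitrarily close to that of Step 1. Properties 1 and 2 follow by continuity, with $c_0$ determined by the partition $(t_k)$. ∎

### A.3 Proof of Lemma 2

Call sender 1's messages *rows* and sender 2's messages *columns*. Put $\eta=\gamma/3<1/4$. Let $N\ge1/\eta$ be a common denominator of all vertices of all $W_k$.

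Since $w_k$ has full support, it is a convex combination of the vertices $v$ of $W_k$ with strictly positive weights $\pi_k(v)$. For small adjustments, these weights can be chosen affine in $w_k$.

**Step 5.** *Messages and labels.*

A *named message* consists of a name and a tag in $\{0,1\}$. Sending a name means sending it with a uniformly random tag. The names are as follows.

- For $1\le k<K$, the set $R_k$ contains a row name $(k,v,i)$ for every vertex $v$ of $W_k$ and every $i\in\mathbb Z_N$. The set $R_0$ contains one name.
- For $1\le k\le K$, the set $C_k$ contains column names $(k,i')$, $i'\in\mathbb Z_N$. There is one further column name $c_k^*$.
- For $1\le k<K$, call each pair $e=(r,c)\in R_k\times C_k$ *special*. It has its own additional row name $r_e$ and column name $c_e$.

Certain pairs of names are *marked* and receive a label regardless of tags.

- The special pair $\big((k,v,i),(k,i')\big)$ has label $\ell_v(i+i')$, where $\ell_v$ is a function on $\mathbb Z_N$ that takes each value $l$ exactly $Nv_l$ times.
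- The pairs in $R_{l-1}\times(C_l\cup\{c_l^*\})$ have label $l$.
- If the special pair $e=(r,c)$ has label $l$, so do $(r_e,c_l^*)$, $(r_e,c_e)$, $(r_e,c)$ and $(r,c_e)$.

An unmarked pair of named messages has label $1$ if the tags agree, and label $K$ otherwise.

Each sender also has *helper* messages. A *pattern* is a function from the opponent's names to $\{0,1\}$, and there are $n$ helpers for each pattern. Against a named message, a helper has label $1$ if the tag equals the pattern's value at that name, and label $K$ otherwise. Pairs of helpers have labels in $\{1,K\}$, chosen so that the following holds for both senders:

**(E)** For every pattern and every assignment of labels in $\{1,K\}$ to at most three of the opponent's helpers, some helper with that pattern realizes the assignment.

Under independent fair labels, each of these $O(n^3)$ requirements fails with probability at most $(7/8)^n$. A suitable labeling therefore exists for large $n$.

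By construction, any message yields $L$ against a name with which it is not marked.

**Step 6.** *Profiles.*

As mixtures, $R_k$ puts weight $\pi_k(v)/N$ on $(k,v,i)$, $R_0$ sends its only name, and $C_k$ is uniform. Then $\beta_k$ generates $w_k$. For a special pair $e=(r,c)$, define
$$r_e^+=(1-\eta)r_e+\eta r,\qquad c_e^+=(1-\eta)c_e+\eta c .$$
The family $\mathcal G_l$ contains $g_l$ and $(R_{l-1},c_l^*)$. For every special $e$ labeled $l$, it also contains
$$(r_e,c_l^*),\quad(r_e,c_e),\quad(r_e^+,c_e),\quad(r_e,c_e^+),\quad(r_e^+,c_e^+).$$
These profiles are connected and generate only label $l$. Together with the $\beta_k$, they cover all marked pairs.

The distribution that sends $e$ with uniform tags equals
$$\eta^{-2}\Big[(r_e^+,c_e^+)-(1-\eta)(r_e^+,c_e)-(1-\eta)(r_e,c_e^+)+(1-\eta)^2(r_e,c_e)\Big].$$
The coefficients sum to one, and their absolute values sum to at most $4/\eta^2=36/\gamma^2$. Weighting by $\beta_k(e)$ and summing over special pairs labeled $l$ proves part 3.

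For $l\in\{1,K\}$, let $\bar l$ be the other extreme label, and add three groups of profiles to $\mathcal G_l$.

(a) Add all pairs of helpers labeled $l$. These are connected, because by (E) any two helper rows have a common helper column labeled $l$.

(b) Add $(R_{l-1},c^\circ)$ and $(r^\circ,c^\circ)$. Here $c^\circ$ is $c_l^*$ with tag $0$, and $r^\circ$ is a helper row labeled $l$ against it. By (E), these profiles link group (a) to $(R_{l-1},c_l^*)$.

(c) Take any other unmarked pair of messages $(r,c)$ labeled $l$. Choose helper rows $r',r''$, both labeled $l$ against $c$, such that every named column other than $c$ has label $\bar l$ against at least one of them. If $c$ is named, use patterns that agree only at its name. If $c$ is a helper, use opposite patterns and (E).

In the same way, choose helper columns $c',c''$ labeled $l$ against $r,r',r''$, such that every named row other than $r$ has label $\bar l$ against at least one of them. Put
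$$\bar r=\tfrac12(r'+r''),\qquad \bar r^+=(1-\eta)\bar r+\eta r,$$
and define $\bar c$ and $\bar c^+$ likewise. Add $(\bar r^+,\bar c^+)$, $(\bar r^+,\bar c)$, $(\bar r,\bar c)$ and $(r',\bar c)$. This chain leads to $(r',c')$ in group (a).

All pairs are now covered, which proves part 1.

**Step 7.** *Incentives.*

In the table, $e=(r,c)$ is a special pair labeled $l$. Entries that refer to $R_K$ or $C_0$ are omitted.

| Opponent's mixture | Replies and their outcomes |
|---|---|
| $C_k$ | $R_{k-1}$ gives $a_k$; each row of $R_k$ gives a lottery in $W_k$ |
| $c_l^*$ | $R_{l-1}$ and every such $r_e$ give $a_l$ |
| $c_e$ or $c_e^+$ | $r_e$ and $r$ give $a_l$ |
| $R_k$ | each column of $C_k$ gives $w_k$; $C_{k+1}$ and $c_{k+1}^*$ give $a_{k+1}$ |
| $r_e$ | $c_l^*$, $c_e$ and $c$ give $a_l$ |
| $r_e^+$ | $c_e$ and $c$ give $a_l$; $c_l^*$ gives a mixture of $a_l$ and $L$ |

An unlisted reply forms a marked pair with probability at most $\max\{\eta,1/N\}=\eta$. Its payoff is therefore at most
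$$u_j(L,\theta)+\tfrac94\eta<u_j(L,\theta)+\gamma .$$
All lotteries in $W_k$ give the same payoff. This proves part 2 against every mixture in the table.

The remaining mixtures occur only in groups (a)–(c). There $l\in\{1,K\}$, and
$$u_j(a_l,\theta)-u_j(a_{\bar l},\theta)=2\big(u_j(a_l,\theta)-u_j(L,\theta)\big)>2\gamma .$$
Against $c^\circ$ or a mixture of helpers, every reply yields only $a_1$ or $a_K$. The prescribed reply is then optimal.

Against $\bar c^+$, a helper row also yields only $a_1$ or $a_K$, and $r$ yields $a_l$. Any other named row yields $a_{\bar l}$ with probability at least $(1-\eta)/2$, and a non-extreme action with probability at most $\eta$. It loses at least $(1-\eta)\gamma-\frac94\eta>0$. The argument against $\bar r^+$ is the same. ∎

### A.4 Proof of Theorem 1

Choose $h$ with $9h^2<\lambda/2$. Apply Lemma 1 with $\varepsilon<\lambda/4$ and $36\varepsilon/\gamma^2<c_0$, and then apply Lemma 2. Call the profiles $g_l$ *main* and the other members of each $\mathcal G_l$ *auxiliary*.

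**Step 8.** *Assigning profiles to states.*

For auxiliary $g\in\mathcal G_l$, put
$$T_g=-\sum_k\kappa_{gk}\int_{J_k}(\theta-a_l)f\,d\theta .$$
By Lemma 2, $\sum_g|T_g|\le36\varepsilon/\gamma^2<c_0$. Choose $X_g^+,X_g^->0$ with $X_g^+-X_g^-=T_g$ and $\sum_g(X_g^++X_g^-)<c_0$.

Fix a walk through adjacent profiles that starts and ends at $g_l$ and visits all of $\mathcal G_l$. Moving right from $a_l$, cut $I_l$ into consecutive *segments* and assign them the profiles of the walk.

Measure the size of a segment by $\int|\theta-a_l|f$. The segments of an auxiliary profile $g$ have equal sizes totaling $X_g^+$. Each visit to $g_l$ but the last has a fixed small positive size, and the last takes the remainder, which is positive by property 1 of Lemma 1.

Do the same to the left of $a_l$, using $X_g^-$. Treat each bridge $J_k$ as one segment with profile $\beta_k$. Neighboring segments then carry adjacent profiles throughout $[0,1]$.

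By property 4, there is a $K$-dimensional affine family of adjustments, with coordinate $y$, on which $\rho$ has invertible derivative. Keep $X^-$ fixed, put $z=(y,X^+)$, and define
$$F(z)=\Big(\rho(y),\ \big(X_g^+-X_g^--T_g(y)\big)_{g\text{ auxiliary}}\Big).$$
This map is continuously differentiable and vanishes at the point $z^*$ just constructed. Its derivative $A$ at $z^*$ is block triangular and invertible.

Choose a closed ball $Z$ of radius $r_0$ around $z^*$, small enough that the following hold on $Z$:

- Lemma 2 and properties 1 and 2 of Lemma 1 apply.
- All segments have length at least some $\ell_0>0$.
- $\|z-A^{-1}F(z)-z^*\|\le r_0/2$.

The segments' endpoints are continuous in $z$. None of these objects depends on the information structure.

**Step 9.** *Strategies under noise.*

Take any information structure with accuracy $\sigma<\ell_0/20$. Let $\mu_j=\mathbb E[\theta\mid x_j]$, so that $|\mu_j-\theta|\le2\sigma$.

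Using private randomization to break ties, sender $j$ can transform $\mu_j$ by quantiles into an *index* $\xi_j$ with density $f$. Then $\mu_j=H_j(\xi_j)$ for a nondecreasing function $H_j$. The quantile functions of $\mu_j$ and $\theta$ differ by at most $2\sigma$, so
$$|H_j(\xi)-\xi|\le2\sigma,\qquad|\xi_j-\theta|\le4\sigma .$$

Given $z$, shift each endpoint $s_k$ by $o_k$ and each endpoint $s'_k$ by $o'_k$, where $o=(o_k,o'_k)_k\in[-2\sigma,2\sigma]^{2K-2}$. Sender $j$ plays his mixture in the profile of the shifted segment that contains $\xi_j$.

The two indices lie in the same or in neighboring segments. Since neighboring profiles are adjacent, the pair of mixtures actually played is the profile of one of those segments. Call it the *realized* profile, taking the one at $\xi_1$ if both qualify. Define
$$M_g=\mathbb E\big[(\theta-a_l)\mathbf 1\{g\text{ is realized}\}\big]\quad(g\in\mathcal G_l),\qquad n_{kl}=\mathbb E\big[(\theta-a_l)\mathbf 1\{\beta_k\text{ is realized}\}\big],$$
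$$F^\sigma(z,o)=\Bigg(\Big(\sum_{g\in\mathcal G_l}M_g+\sum_kw_{kl}n_{kl}\Big)_l,\ \Big(M_g+\sum_k\kappa_{gk}n_{kl}\Big)_{l,\ g\in\mathcal G_l\setminus\{g_l\}}\Bigg).$$

The indices are atomless, so $F^\sigma$ is continuous. The realized profile is the one assigned to $\theta$ in Step 8, unless $\theta$ is within $6\sigma$ of an endpoint. Hence $\|F^\sigma(z,o)-F(z)\|\le C\sigma$, where $C$ is independent of $z$, $o$ and the information structure.

**Step 10.** *A fixed point.*

Let $O(z)$ be the set of shifts for which
$$H_1\big((s_k+o_k)^-\big)\le s_k\le H_1\big((s_k+o_k)^+\big),\qquad H_2\big((s'_k+o'_k)^-\big)\le s'_k\le H_2\big((s'_k+o'_k)^+\big)$$
for all $k$, where the superscripts denote one-sided limits. This is a nonempty product of closed intervals in $[-2\sigma,2\sigma]$, and $O$ has a closed graph.

If $\|A^{-1}\|C\sigma\le r_0/2$, the correspondence
$$(z,o)\mapsto\{z-A^{-1}F^\sigma(z,o)\}\times O(z)$$
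maps $Z\times[-2\sigma,2\sigma]^{2K-2}$ into itself. Kakutani's theorem gives $(z,o)$ with $F^\sigma(z,o)=0$ and $o\in O(z)$.

**Step 11.** *The fixed point is an equilibrium.*

Let the decision maker answer label $l$ with $a_l$. Since $\sum_g\kappa_{gk}=w_{kl}$, the equations $F^\sigma=0$ imply $M_{g_l}=0$. For a message pair $m$ labeled $l$, part 3 of Lemma 2 then gives
$$\mathbb E\big[(\theta-a_l)\mathbf 1\{m\}\big]=\sum_{g\in\mathcal G_l}M_g\,g(m)+\sum_kn_{kl}\,\beta_k(m)=\sum_{g\in\mathcal G_l\setminus\{g_l\}}\Big(M_g+\sum_k\kappa_{gk}n_{kl}\Big)g(m)=0 .$$
Every profile is realized with positive probability, and so is every message pair. Thus $a_l=\mathbb E[\theta\mid m]$, and the equilibrium candidate has full support.

Next consider the senders. The state is always within $6\sigma$ of a segment of the realized profile. For small $\sigma$, property 2 of Lemma 1 and compactness ensure that part 2 of Lemma 2 applies. The only deviation left for sender 1 is to exchange $a_k$ and $w_k$ against $C_k$. There are two cases.

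- Suppose $|\xi_1-s_k|>6\sigma$. Then $\xi_1$ lies on the same side of $s_k+o_k$ as $\theta$ does of $s_k$. His prescribed choice is better in every state he considers possible.
- Suppose $|\xi_1-s_k|\le6\sigma$. Then $\xi_2$ is within $14\sigma$ of $s_k$, so sender 2 surely plays $C_k$. The gain from $w_k$ over $a_k$ is increasing and affine in $\theta$, and it vanishes at $s_k$. Its expectation has the sign of $\mu_1-s_k$. Since $o\in O(z)$, his prescribed choice is optimal.

The same argument applies to sender 2 at $s'_k$, where sender 1 surely plays $R_k$.

Finally, $|a-\theta|\le3h$ for small $\sigma$ unless a bridge profile is realized. That event has probability at most $\varepsilon+O(\sigma)$. The loss is therefore below $\lambda$ for all sufficiently small $\sigma$, uniformly over information structures. ∎

### A.5 Proof of Theorem 2

Divide $[0,1]$ into $K$ equal intervals with conditional means $\alpha_k$. Take $K$ large enough that $K^{-2}<\lambda/2$ and that, on interval $k$, both senders prefer $\alpha_k$ by more than $\gamma$ to the fair lottery between $\alpha_1$ and $\alpha_K$.

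**Messages.** Let $q$ be a large prime, and split $\mathbb F_q\setminus\{0\}$ into two halves $U$ and $V$. Sender 1's messages are $U\times\mathbb F_q$, and sender 2's are $V\times\mathbb F_q$. Any pair of messages lies on a unique line $u\mapsto z+su$.

Suppose one sender reports a uniformly random point of this line from his message set. Suppose the other reports $(u,z+su+\delta)$ with $\delta\ne0$. The line through the two reports has intercept $z+\delta v/(v-u)$, where $v$ is the first sender's abscissa. This expression is injective in $v$, so the intercept is uniform on a set of $(q-1)/2$ elements. There are at most $q^3$ such sets.

Choose a surjective labeling $\ell:\mathbb F_q\to\{1,\dots,K\}$ under which labels $1$ and $K$ each occupy a fraction at least $1/2-\gamma/5$ of every such set. To obtain one, draw labels independently and fairly from $\{1,K\}$. Hoeffding's inequality and a union bound give fractions at least $1/2-\gamma/10$ for large $q$. Then relabel $K$ elements to make $\ell$ surjective.

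**Strategies.** By Lyapunov's convexity theorem, interval $k$ can be split into $q\,|\ell^{-1}(k)|$ measurable pieces that have equal mass under each of the four atomless measures
$$f\,d\theta,\qquad\theta f\,d\theta,\qquad G_1,\qquad G_2 .$$
Match these pieces bijectively with the lines $(z,s)$ such that $\ell(z)=k$. A sender reports a uniformly random point, from his message set, on the line matched with his signal.

For fixed $z$ and $u\ne0$, the value $z+su$ ranges over $\mathbb F_q$ as $s$ does. Each of the four measures thus induces a uniform measure on each sender's message set.

**The decision maker.** Consider a pair whose intercept has label $k$. If neither signal is replaced, its probability is positive and depends only on $k$, and the state has conditional mean $\alpha_k$. If some signal is replaced, all pairs are equally likely and the conditional mean is $\mathbb E\theta$.

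The posterior mean is therefore a number $a_k$ that depends only on $k$. It converges to $\alpha_k$ as $\varepsilon_1,\varepsilon_2\to0$, independently of $G_1$ and $G_2$.

**The senders.** Consider three events in turn.

- The opponent's signal is replaced. His message is then uniform and independent of the state, so the intercept is uniform whatever the sender reports.
- Only the sender's own signal is replaced. The opponent's message is then uniform, and the state has mean $\mathbb E\theta$ given that message. With quadratic payoffs, all reports again give the same expected payoff.
- Neither signal is replaced. Every point on the prescribed line yields $a_k$. Any other report yields the fair lottery $L$ between $a_1$ and $a_K$ with probability at least $1-2\gamma/5$. Its payoff is at most $u_j(L,\theta)+\frac9{10}\gamma$, which is below $u_j(a_k,\theta)$ for small $\varepsilon_1,\varepsilon_2$.

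No deviation gains on any of these events. The strategies thus form a full-support equilibrium, whose loss is at most $K^{-2}+o(1)<\lambda$ as $\varepsilon_1,\varepsilon_2\to0$. ∎

## References

Ambrus, A., and Lu, S. E. (2013). Robust almost fully revealing equilibria in multi-sender cheap talk. Canadian Economic Theory Conference paper.

Ambrus, A., and Lu, S. E. (2014). Almost fully revealing cheap talk with imperfectly informed senders. *Games and Economic Behavior*, 88, 174–189.

Ambrus, A., and Takahashi, S. (2008). Multi-sender cheap talk with restricted state spaces. *Theoretical Economics*, 3, 1–27.

Aumann, R. J., and Maschler, M., with Stearns, R. E. (1995). *Repeated Games with Incomplete Information*. MIT Press.

Battaglini, M. (2002). Multiple referrals and multidimensional cheap talk. *Econometrica*, 70, 1379–1401.

Crawford, V. P., and Sobel, J. (1982). Strategic information transmission. *Econometrica*, 50, 1431–1451.

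Gilligan, T. W., and Krehbiel, K. (1989). Asymmetric information and legislative rules with a heterogeneous committee. *American Journal of Political Science*, 33, 459–490.

Krehbiel, K. (2001). Plausibility of signals by a heterogeneous committee. *American Political Science Review*, 95, 453–457.

Krishna, V., and Morgan, J. (2001). Asymmetric information and legislative rules: Some amendments. *American Political Science Review*, 95, 435–452.

Krishna, V., and Morgan, J. (2004). The art of conversation: Eliciting information from experts through multi-stage communication. *Journal of Economic Theory*, 117, 147–179.

Lu, S. E. (2017). Coordination-free equilibria in cheap talk games. *Journal of Economic Theory*, 168, 177–208.

Meyer, M., Moreno de Barreda, I., and Nafziger, J. (2019). Robustness of full revelation in multisender cheap talk. *Theoretical Economics*, 14, 1203–1235.

Shamir, A. (1979). How to share a secret. *Communications of the ACM*, 22, 612–613.

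Tompa, M., and Woll, H. (1989). How to share a secret with cheaters. *Journal of Cryptology*, 1, 133–138.
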